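\documentclass[11pt]{article}
\usepackage[paper=a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[T1]{fontenc}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Mis}{\textsc{Shift-$k$-Mismatch}}
\newcommand{\Dec}{\textsc{Shift-$k$-Decision}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{Pattern Matching under Shifts by a Single Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study approximate matching of integer strings when a constant may be added to the pattern at each alignment. For a pattern of length $m$, a text of length $n$ and a threshold $k<\sqrt{m/6}$, Butman et al.\ showed that the alignments with at most $k$ mismatches can be identified in $O(n\sqrt{k\log k}\log n)$ time with high probability. Their proof divides the possible distances into three ranges and treats each by a different argument.

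We give a short proof of this theorem in which one count of pairs covers every distance and every threshold in the stated range. The running time and the one-sided error are preserved. The same proof yields the distances themselves, which answers a question left open in their paper.
\end{abstract}

\section{Introduction}

A melody can be played in any key and an image can be taken at any brightness. When searching such data it is natural to let the pattern move up or down by a constant, called a \emph{shift}, before counting its mismatches with the text. The best shift is not known in advance and changes from one alignment to the next, so ordinary string matching algorithms do not apply directly.

Butman, Clifford, Clifford, Jalsenius, Lewenstein, Porat, Porat and Sach~\cite{BCC13} studied this problem as part of a wider treatment of matching under polynomial transformations. After giving algorithms for the $L_2$ distance and reductions from \textsc{3Sum}, their paper culminates in a randomised algorithm for matching under shifts with few mismatches. This result has by far the longest proof in that paper, and it is the one we reprove here.

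\subsection{Problems and our results}

The input consists of a pattern $P$ of length $m$, a text $T$ of length $n\geq m$, both over the integers, and an integer $k\geq 0$. The \emph{shift-normalised Hamming distance} at alignment $i\in\{0,\ldots,n-m\}$ is
\[
  d(i)=\min_{\alpha}\big|\{\,j : \alpha+P[j]\neq T[i+j]\,\}\big| \,.
\]

\begin{problem}[\Dec]
For each alignment $i$, decide whether $d(i)\leq k$.
\end{problem}

\begin{problem}[\Mis]
For each alignment $i$, compute $\min(d(i),k+1)$.
\end{problem}

Theorem~33 of~\cite{BCC13} states that, for $k<\sqrt{m/6}$ and any constant $c$, the problem \Dec{} can be solved in $O(cn\sqrt{k\log k}\log n)$ worst-case time. The only possible errors are false positives, and with probability at least $1-1/n^c$ there are none.\footnote{Statement numbers and comparisons refer to the arXiv version of~\cite{BCC13}.} We prove this statement in full, and obtain the same guarantees for the harder problem \Mis{} (Theorem~\ref{thm:main}). Whether the distances could be recovered efficiently was asked in the final section of~\cite{BCC13}.

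We keep the test used in~\cite{BCC13}, which compares the string of differences between text and pattern with a random rotation of itself. The difficulty lies in showing that this test distinguishes distance $k$ from every larger distance. Lemma~32 of~\cite{BCC13} does so for $k\geq 2$ by separate arguments for $k<d(i)\leq 2k$, for $2k<d(i)\leq m/3$ and for $d(i)>m/3$. Thresholds $k<2$ are passed to a different algorithm. Our Lemma~\ref{lem:rotation} replaces all of this by choosing one set of positions and counting the pairs in it.

The proof relies on one external result, the algorithm of Amir, Lewenstein and Porat for the ordinary $k$-mismatch problem, which~\cite{BCC13} also uses as a black box. Substituting a more recent algorithm lowers the time to $O(cn\log n\log\log k)$ (Corollary~\ref{cor:fast}).

\subsection{Related work}

Matching under shifts is also called transposition invariant matching. Lemstr\"om and Ukkonen~\cite{LU00} removed the unknown shift by taking differences of consecutive symbols. M\"akinen, Navarro and Ukkonen~\cite{MNU05} computed every $d(i)$ in $O(nm\log m)$ time by finding the most frequent difference between text and pattern at each alignment. For bounded distances, \cite{BCC13} gave a deterministic $O(nk\log k)$ time algorithm as well as the randomised one, revising results from~\cite{BLPP07}. The problem can also be viewed as matching point sets under translation with $k$ mismatches, for which Fischer, Jin and Xu~\cite{FJX24} give an algorithm whose time per point is roughly linear in $k$. The \textsc{3Sum} hypothesis, on which the lower bounds of~\cite{BCC13} are conditioned, has recently been refuted by Alman and Vassilevska Williams~\cite{AV26}. This does not affect the theorem considered here.

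Without shifts, the $k$-mismatch problem was solved in $O(nk)$ time by Landau and Vishkin~\cite{LV86} and in $O(n\sqrt{k\log k})$ time by Amir, Lewenstein and Porat~\cite{ALP04}. For $k\leq\sqrt m$, the running time is now linear with randomisation~\cite{CGKKP20} and almost linear without it~\cite{CKW20}.

The closest work to ours is~\cite{BCC13}, and we know of no other proof of its theorem. The use of random rotations, their evaluation by two ordinary mismatch computations, and the easy part~(i) of Lemma~\ref{lem:rotation} all come from there. The first of its three cases also counts pairs of mismatches, and counting the pairs of a set by their difference is standard in the theory of difference sets. Our contribution is the choice of a set for which this one count settles the whole problem.

\subsection{Basic notation}

We write $[m]=\{0,\ldots,m-1\}$, index strings from zero and take logarithms to base two. We assume $m\geq 2$, since $d(i)=0$ when $m=1$. The model of computation is the RAM. Inside running times, $k$ is to be read as $\max(k,4)$ so that the logarithmic factors do not vanish.

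The \emph{shift array} at alignment $i$ is given by $A_i[j]=T[i+j]-P[j]$ for $j\in[m]$. A shift $\alpha$ matches exactly the positions at which $A_i$ has the value $\alpha$. Hence $d(i)$ is the number of positions that remain after removing a most frequent value from $A_i$.

The result we take from the literature is the following.

\begin{theorem}[\cite{ALP04}]\label{thm:alp}
Given a pattern, a text of length at most $n$ and a threshold $k$, the minimum of $k+1$ and the ordinary Hamming distance can be computed at every alignment in $O(n\sqrt{k\log k})$ deterministic time.
\end{theorem}

\subsection{Organisation}

Section~\ref{sec:rotations} proves the lemma on rotations and Section~\ref{sec:algorithm} derives the theorem from it. Section~\ref{sec:faster}, which is not needed for the theorem, improves the running time. Section~\ref{sec:discussion} describes the limit of the method.

\section{Normalised $k$-mismatch under shifts}

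For an alignment $i$ and $q\in\{1,\ldots,m-1\}$, define
\[
  D_i(q)=\big|\{\,j\in[m] : A_i[j]\neq A_i[(j+q)\bmod m]\,\}\big| \,.
\]
This is the Hamming distance between the shift array and its rotation by $q$ places. We first show that $D_i(q)$ reveals $d(i)$ and then explain how to compute it.

\subsection{Random rotations}\label{sec:rotations}

We bound $D_i(q)$ from below by the number of positions that the rotation carries into or out of a set $S$. The set of all mismatches is a poor choice for $S$, because it may be nearly the whole of $[m]$. We therefore collect mismatches only until there are enough of them.

\begin{lemma}\label{lem:rotation}
Fix an alignment $i$.
\begin{enumerate}
  \item[(i)] $D_i(q)\leq 2d(i)$ for every $q$.
  \item[(ii)] If $t$ is an integer with $0\leq t<d(i)$ and $6t^2<m$, then $D_i(q)\leq 2t$ for at most $\frac34(m-1)$ values of $q$.
\end{enumerate}
\end{lemma}

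\begin{proof}
Positions are taken modulo $m$. Let $\alpha$ be a most frequent value of $A_i$. The other values occupy $d(i)$ positions in total, and each of them occurs at most $m/2$ times. If $A_i[j]\neq A_i[j+q]$ then $j$ or $j+q$ is one of these $d(i)$ positions, which proves~(i).

For~(ii), take the values other than $\alpha$ one at a time, put all their positions into a set $S$, and stop as soon as $|S|>t$. Then $|S|=t+x$ with $1\leq x\leq m/2$, and no value occurs both inside and outside $S$.

Let $r(q)$ be the number of $j\in S$ with $j+q\in S$. The bijection $j\mapsto j+q$ carries $|S|-r(q)$ positions out of $S$ and equally many into $S$. All of these are counted by $D_i(q)$, so
\[
  D_i(q)\geq 2\big(t+x-r(q)\big) \,.
\]
Thus $D_i(q)\leq 2t$ implies $r(q)\geq x$. Each ordered pair of distinct elements of $S$ is counted by exactly one $r(q)$, so $\sum_{q=1}^{m-1}r(q)=(t+x)(t+x-1)$. The number of $q$ with $r(q)\geq x$ is therefore at most
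\[
  \frac{(t+x)(t+x-1)}{x}
  \;=\; x+2t-1+\frac{t(t-1)}{x}
  \;\leq\; \frac m2+t^2+t-1 \,.
\]
Since $t\leq(t^2+1)/2$ and $6t^2\leq m-1$, this is at most $\frac12(m-1)+\frac32t^2\leq\frac34(m-1)$.
\end{proof}

\subsection{The algorithm}\label{sec:algorithm}

For a string $X$ and $1\leq p<m$, let $\Delta_pX$ be the string of length $|X|-p$ with $(\Delta_pX)[j]=X[j+p]-X[j]$. Let $H_p(i)$ be the ordinary Hamming distance between $\Delta_pP$ and $\Delta_pT$ at alignment $i$. For $j\in[m-p]$ we have
\[
  (\Delta_pT)[i+j]-(\Delta_pP)[j]=A_i[j+p]-A_i[j] \,,
\]
so $H_p(i)$ counts the pairs of unequal entries of $A_i$ that lie $p$ places apart. A rotation by $q$ compares the pairs that lie $q$ places apart and, where it wraps around, those that lie $m-q$ places apart. Hence
\begin{equation}\label{eq:split}
  D_i(q)=H_q(i)+H_{m-q}(i) \,.
\end{equation}
Algorithm~\ref{alg:main} uses this identity to keep the largest value of $\lceil D_i(q)/2\rceil$ seen over several random rotations, truncated at $k+1$.

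\begin{algorithm}[ht]
\caption{Randomised solution to \Mis.}\label{alg:main}
\begin{enumerate}
  \item Set $e(i)=0$ for every alignment $i$.
  \item Perform $R=\lceil 3(c+1)\log n\rceil$ independent rounds of the following steps.
  \begin{enumerate}
    \item Draw $q$ uniformly from $\{1,\ldots,m-1\}$.
    \item For $p=q$ and $p=m-q$, apply Theorem~\ref{thm:alp} to $\Delta_pP$ and $\Delta_pT$ with threshold $2k$. This gives $h_p(i)=\min(H_p(i),2k+1)$ for all $i$.
    \item For each $i$, let $v(i)=\min\big(\lceil (h_q(i)+h_{m-q}(i))/2\rceil,\,k+1\big)$ and replace $e(i)$ by $\max(e(i),v(i))$.
  \end{enumerate}
  \item Output the values $e(i)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $k<\sqrt{m/6}$ and $c\geq 1$. Algorithm~\ref{alg:main} runs in $O(cn\sqrt{k\log k}\log n)$ worst-case time. Its output always satisfies $e(i)\leq\min(d(i),k+1)$, and with probability at least $1-1/n^c$ equality holds at every alignment. In particular, reporting the alignments with $e(i)\leq k$ solves \Dec{} with this probability, and the only possible errors are false positives.
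\end{theorem}

\begin{proof}
Fix $i$ and put $\mu=\min(d(i),k+1)$. In every round,
\[
  v(i)=\min\big(\lceil D_i(q)/2\rceil,\,k+1\big) \,.
\]
Indeed, this is Equation~\eqref{eq:split} if both $H_q(i)$ and $H_{m-q}(i)$ are at most $2k$, and otherwise both sides equal $k+1$. By Lemma~\ref{lem:rotation}(i) we always have $v(i)\leq\mu$, and hence $e(i)\leq\mu$.

If $\mu=0$ then $e(i)=\mu$. Otherwise Lemma~\ref{lem:rotation}(ii) applies with $t=\mu-1\leq k$. Each round then has $D_i(q)>2(\mu-1)$, and so $v(i)=\mu$, with probability at least $1/4$. As $(3/4)^3<1/2$, the probability that $e(i)<\mu$ is at most $(3/4)^R\leq 1/n^{c+1}$. A union bound over the at most $n$ alignments proves the claim about errors.

Each of the $O(c\log n)$ rounds consists of two applications of Theorem~\ref{thm:alp} and $O(n)$ further work, which gives the running time.
\end{proof}

As in~\cite{BCC13}, we have applied Theorem~\ref{thm:alp} directly to strings of integers. If a small alphabet is required, symbols of $O(\log n)$ bits can be renamed in linear time by radix sort. Longer machine words can first be mapped to a range of size $O(n^2)$ by a universal hash function, drawn afresh in each round. Hashing never increases a Hamming distance, and with probability at least $1/2$ it is injective on the at most $4n$ symbols of the round. Only the constant in $R$ changes.

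\subsection{A faster subroutine}\label{sec:faster}

Charalampopoulos, Kociumaka and Wellnitz~\cite{CKW20} solve the problem in Theorem~\ref{thm:alp}, for a pattern of length $\ell$, in $O(n+(n/\ell)k^2\log\log k)$ deterministic time. (See~\cite[Section~3.1.2]{CGKMU21} for the formulation that includes the distances.) To benefit from this bound we need only avoid short patterns.

\begin{corollary}\label{cor:fast}
The guarantees of Theorem~\ref{thm:main} can be achieved in $O(cn\log n\log\log k)$ worst-case time.
\end{corollary}

\begin{proof}
Double $R$, skip every round in which $\min(q,m-q)<m/16$, and use the algorithm of~\cite{CKW20} in the other rounds. At most $2(\lceil m/16\rceil-1)\leq(m-1)/8$ values of $q$ are skipped. At a given alignment, a round therefore still finds the correct value with probability at least $1/8$, and $(7/8)^6<1/2$. In a round that is not skipped, both patterns have length at least $m/16$. Since $k^2<m$, the round takes $O(n\log\log k)$ time.
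\end{proof}

\section{Discussion}\label{sec:discussion}

The proof of Lemma~\ref{lem:rotation} also shows where the rotation test must stop. For each prime power $k$ and $m=k^2+k+1$, Singer~\cite{Sin38} constructed a set $S$ of $k+1$ residues modulo $m$ with $r(q)=1$ for every $q\neq 0$. Let $P$ consist of zeros and let $T$ be the indicator string of $S$. Then $d(0)=k+1$, and yet $D_0(q)=2k$ for every $q$. The restriction $k<\sqrt{m/6}$ is therefore within a constant factor of the best possible for this test, and larger thresholds need a further idea. Our argument also does not handle wildcards, which was another question raised in~\cite{BCC13}, and it leaves open whether the randomness can be removed as simply.

\end{document}
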